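\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[A short proof of the continuity of derivations]{A short proof of the
continuity of derivations in algebras of locally measurable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a properly infinite von Neumann algebra and let $\A$ be a subalgebra
of $LS(\M)$ containing $\M$. Ber, Chilin and Sukochev showed that every
derivation $\delta:\A\to LS(\M)$ is continuous for the local measure topology.
We give a one-page proof, based on a single norm convergent series and two
applications of the Leibniz rule. Their theorem on extending derivations to
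$LS(\M)$ is not needed for this, and we recover it separately from an explicit
formula.
\end{abstract}
\maketitle

\section{Introduction}

Derivations of a $C^*$-algebra are automatically continuous \cite{Sak}, and by a
theorem of Ringrose \cite{Ring} this remains true when the values lie in a
Banach bimodule. The $*$-algebra $LS(\M)$ of locally measurable operators
affiliated with a von Neumann algebra $\M$ is a bimodule outside the scope of
that theorem, since its local measure topology $t(\M)$ is in general neither
locally convex nor locally bounded. Indeed, $LS(L^\infty[0,1])$ has
discontinuous derivations \cite{BCS0}. Positive results were first obtained for
algebras of type $I_\infty$ \cite{AAK,BdPS} and of type $III$ \cite{AK}, and Ber
\cite{Ber} settled the corresponding question for $\tau$-measurable operators
affiliated with a properly infinite algebra. Ber, Chilin and Sukochev
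\cite[Theorem 3.3 and Corollary 4.9]{BCS} then proved that, for every properly
infinite $\M$ and every subalgebra $\A$ with $\M\subset\A\subset LS(\M)$, all
derivations $\delta:\A\to LS(\M)$ are $t(\M)$-continuous. This theorem is an
ingredient of the innerness results in \cite{BCS2,BCL}. For type $II_1$
algebras, which we do not consider, see \cite{BKS}.

The proof in \cite{BCS} starts with $\A=LS(\M)$. After reductions to a
self-adjoint derivation and a $\sigma$-finite center, it appeals to the closed
graph theorem, and a long construction with series and estimates of the
dimension function produces an operator whose image under $\delta$ cannot be
locally measurable. A general $\A$ is then reached by means of an extension
theorem. The later papers \cite{BCS2,BCL} quote the result, and we know of no
simpler proof in the literature.

In this note we prove the theorem directly, for all $\A$ at once. There are two
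steps. First, if $v_1,v_2,\dots\in\M$ are isometries with orthogonal ranges, then
every sequence in $\M$ that tends to zero fast enough has the form
$\lambda_nxv_n$ with a single $x\in\M$. The Leibniz rule then makes $\delta|_\M$
continuous from the norm topology to $t(\M)$ (Lemma \ref{norm}). Second, an
operator close to zero in $t(\M)$ is the sum of an operator of small norm and an
operator of small support, and the Leibniz rule takes care of the latter
(Theorem \ref{main}). About $t(\M)$ we use only its definition and the fact that
it is a vector topology. The closed graph theorem, completeness of $LS(\M)$,
central decompositions and extension of $\delta$ play no part, and no result of
\cite{BCS} is used.

Both steps have predecessors. The first is a gliding hump argument of the kind
found in Ringrose's proof \cite[Theorem 2]{Ring}, which was adapted to
quasi-normed bimodules in \cite[Theorem 3.1]{BCL}. The idea of forcing continuity
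by cutting the identity into equivalent pieces goes back to Johnson \cite{John},
and such pieces are also used in \cite{BCS}. The splitting in the second step
was used for finite von Neumann algebras by Alekseev and Kyed
\cite[Theorem 3.1(iii)]{AlK}, and in \cite[Section 6]{BCS2} and
\cite[Section 4]{BCL}. An estimate for the support of $\delta(x)$ appears in
\cite[Lemma 4.3]{BCS}. Our contribution is the observation that, for properly
infinite $\M$, the gliding hump works with values in $LS(\M)$ itself, after which
the splitting gives the whole theorem.

Section 2 recalls the definitions and Section 3 contains the proof. The last two
sections are supplements. Section 4 gives an algebraic proof of the extension
theorem of \cite{BCS}, and Section 5 shows that our argument also yields the
theorem of \cite{Ber}. Our references are \cite{Sak} for von Neumann algebras and
\cite{MCh,Seg,Yead} for locally measurable operators.

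\section{Preliminaries}

Let $\M$ be a von Neumann algebra with identity $\one$, norm $\|\cdot\|_\M$ and
center $\mathcal{Z}(\M)$. For projections $e,q\in\M$ we put $q^\bot=\one-q$, and
we write $e\sim q$ and $e\preceq q$ for Murray--von Neumann equivalence and
subequivalence. If $\M$ is properly infinite, it contains a sequence of pairwise
orthogonal projections equivalent to $\one$ \cite[Proposition 2.2.4]{Sak}. In
other words, there are $v_1,v_2,\dots\in\M$ with
\begin{equation}\label{iso}
v_n^*v_n=\one,\qquad v_m^*v_n=0\quad(m\neq n).
\end{equation}

A closed densely defined operator $x$ affiliated with $\M$ is \emph{measurable}
if the spectral projection of $|x|$ for some interval $(\lambda,\infty)$ is
finite. It is \emph{locally measurable} if $xz_n$ is measurable for some central
projections $z_n\uparrow\one$. With the closures of the usual sum and product,
the locally measurable operators form a $*$-algebra $LS(\M)$ containing $\M$
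\cite{Yead}. The \emph{right support} $r(x)$ and the \emph{left support} $l(x)$
of $x\in LS(\M)$ are the least projections in $\M$ with $xr(x)=x$ and $l(x)x=x$.
In the polar decomposition $x=u|x|$ one has $u\in\M$ and $|x|\in LS(\M)$, and
$r(x)=u^*u\sim uu^*=l(x)$ \cite[\S\S\,2.1--2.3]{MCh}.

To describe the local measure topology, fix a $*$-isomorphism $\varphi$ of
$\mathcal{Z}(\M)$ onto $L^\infty(\Omega,\Sigma,\mu)$, where $\mu$ has the direct
sum property, and a dimension function $\D$ \cite{Seg}. The latter assigns to
each projection of $\M$ a measurable function $\Omega\to[0,\infty]$. We need only
two of its axioms: $\D$ is additive on orthogonal projections, and it takes equal
values on equivalent ones. In particular, $e\preceq q$ implies $\D(e)\leq\D(q)$.

Let $B\in\Sigma$, $\mu(B)<\infty$ and $\varepsilon,\gamma>0$. Denote by
$W(B,\varepsilon,\gamma)$ the set of measurable functions $f$ such that
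$|f|\leq\varepsilon$ on $B$ outside a set of measure at most $\gamma$. We call a
projection $q\in\M$ \emph{$(B,\varepsilon,\gamma)$-small} if there is a central
projection $z$ with
$$\varphi(z^\bot)\in W(B,\varepsilon,\gamma),\qquad
\D(zq)\leq\varepsilon\varphi(z).$$
This property is preserved when $\varepsilon$ is increased. It also passes from
$q$ to every projection $e\preceq q$, with the same $z$, because $ze\preceq zq$.

Let $V(B,\varepsilon,\gamma)$ be the set of all $x\in LS(\M)$ such that
$$xq^\bot\in\M\quad\text{and}\quad\|xq^\bot\|_\M\leq\varepsilon$$
for some $(B,\varepsilon,\gamma)$-small projection $q$. These sets form a base of
neighborhoods of zero for a vector topology on $LS(\M)$ \cite{Yead}, which is by
definition the \emph{local measure topology} $t(\M)$. We shall use two elementary
properties of these sets.

\begin{lemma}\label{small}
Let $V=V(B,\varepsilon,\gamma)$.

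(i). If $q$ is $(B,\varepsilon,\gamma)$-small, then $aqb\in V$ for all
$a,b\in LS(\M)$.

(ii). If $x\in V$, then $axb\in V$ for all $a,b$ in the unit ball of $\M$.
\end{lemma}

\begin{proof}
Let $q$ be $(B,\varepsilon,\gamma)$-small, let $b\in LS(\M)$, and put $e=r(qb)$.
Then $qbe^\bot=0$, and $e$ is $(B,\varepsilon,\gamma)$-small because
$e\sim l(qb)\leq q$. Now (i) follows from $aqbe^\bot=0$. For (ii), choose $q$ with
$\|xq^\bot\|_\M\leq\varepsilon$. Then $axbe^\bot=a(xq^\bot)be^\bot$ belongs to
$\M$ and has norm at most $\varepsilon$.
\end{proof}

\section{Continuity of derivations with values in $LS(\M)$}

Let $\A$ be a subalgebra of $LS(\M)$. By a \emph{derivation}
$\delta:\A\to LS(\M)$ we mean a linear map satisfying the Leibniz rule
$\delta(xy)=\delta(x)y+x\delta(y)$ on $\A$. We begin with operators of small norm.

\begin{lemma}\label{norm}
Let $\M$ be properly infinite, let $\delta:\M\to LS(\M)$ be a derivation, and let
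$V=V(B,\varepsilon,\gamma)$. Then there is $\eta>0$ such that $\delta(y)\in V+V$
for all $y\in\M$ with $\|y\|_\M\leq\eta$.
\end{lemma}

\begin{proof}
Take $v_n$ as in (\ref{iso}). Since $V$ is a neighborhood of zero in a vector
topology, there are numbers $0<\lambda_n\leq1/n$ with
$\lambda_n\delta(v_n)\in V$. If the lemma fails, then for each $n$ there is
$y_n\in\M$ with
$$\|y_n\|_\M\leq2^{-n}\lambda_n,\qquad\delta(y_n)\notin V+V.$$
The series $\sum_{m=1}^\infty\lambda_m^{-1}y_mv_m^*$ converges in norm to some
$x\in\M$ with $\|x\|_\M\leq1$, and $y_n=\lambda_nxv_n$ by (\ref{iso}). Hence
$$\delta(y_n)=\bigl(\lambda_n\delta(x)\bigr)v_n+x\bigl(\lambda_n\delta(v_n)\bigr).$$
As $\lambda_n\to0$, we have $\lambda_n\delta(x)\in V$ for large $n$. For such $n$
both summands lie in $V$ by Lemma \ref{small}(ii), contrary to the choice of $y_n$.
\end{proof}

The following theorem is \cite[Corollary 4.9]{BCS}. Its special case $\A=LS(\M)$
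is \cite[Theorem 3.3]{BCS}.

\begin{theorem}\label{main}
Let $\M$ be a properly infinite von Neumann algebra and let $\A$ be a subalgebra
of $LS(\M)$ containing $\M$. Then every derivation $\delta:\A\to LS(\M)$ is
continuous from $(\A,t(\M))$ to $(LS(\M),t(\M))$.
\end{theorem}

\begin{proof}
Given a neighborhood $U$ of zero, choose $V=V(B,\varepsilon,\gamma)$ with
$V+V+V+V\subset U$. Let $\eta$ be given by Lemma \ref{norm} for $\delta|_\M$ and
$V$. We may assume that $\eta\leq\varepsilon$.

Let $x\in\A\cap V(B,\eta,\gamma)$. Then $xq^\bot\in\M$ and
$\|xq^\bot\|_\M\leq\eta$ for a projection $q$ which is $(B,\eta,\gamma)$-small, and
hence $(B,\varepsilon,\gamma)$-small. Since $x=xq^\bot+(xq)q$ and $q,xq\in\A$, we
have
$$\delta(x)=\delta(xq^\bot)+\delta(xq)\,q+x\,q\,\delta(q).$$
The first summand lies in $V+V$ by the choice of $\eta$, and each of the other two
lies in $V$ by Lemma \ref{small}(i). Thus $\delta(x)\in U$. So the linear map
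$\delta$ is continuous at zero, and therefore everywhere.
\end{proof}

\section{Extension of a derivation to $LS(\M)$}

The next result is \cite[Theorem 4.8]{BCS}, where it is proved by two successive
limit procedures. We obtain it from the familiar quotient rule for derivations
on a ring of fractions. The view of affiliated operators as fractions of bounded
ones is classical; see \cite{Berb} for finite algebras.

\begin{theorem}\label{ext}
Let $\M$ be any von Neumann algebra and let $\A$ be a subalgebra of $LS(\M)$
containing $\M$. Then every derivation $\delta:\A\to LS(\M)$ has exactly one
extension to a derivation of $LS(\M)$.
\end{theorem}

\begin{proof}
For $x=u|x|\in LS(\M)$ put $s_x=(\one+|x|)^{-1}$. Then $s_x,xs_x\in\M$, and $s_x$
is invertible in $LS(\M)$. Define
$$\widetilde\delta(x)=\bigl(\delta(xs_x)-x\delta(s_x)\bigr)s_x^{-1}.$$
The Leibniz rule shows that $\widetilde\delta=\delta$ on $\A$, and that any
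derivation of $LS(\M)$ extending $\delta$ is given by this formula. It remains to
check that $\widetilde\delta$ is a derivation.

Suppose that $b\in\M$ and $xb\in\M$. Then $c=s_x^{-1}b=b+u^*xb$ belongs to $\M$.
Applying the Leibniz rule to $xb=(xs_x)c$ and to $b=s_xc$, we get
\begin{equation}\label{quot}
\delta(xb)-x\delta(b)=\bigl(\delta(xs_x)-x\delta(s_x)\bigr)c=\widetilde\delta(x)b.
\end{equation}
Given $x,y\in LS(\M)$, put $t=s_xs_{ys_x}$ and $s=ts_{xyt}$. Then $s$ is invertible
in $LS(\M)$ and $s,xs,ys,xys\in\M$. For $\alpha\in\mathbb{C}$, formula
(\ref{quot}) gives
$\widetilde\delta(\alpha x+y)s=(\alpha\widetilde\delta(x)+\widetilde\delta(y))s$
and
\begin{align*}
\widetilde\delta(xy)s
&=\bigl(\delta(xys)-x\delta(ys)\bigr)+x\bigl(\delta(ys)-y\delta(s)\bigr)\\
&=\widetilde\delta(x)ys+x\widetilde\delta(y)s.
\end{align*}
Multiplying on the right by $s^{-1}$ completes the proof.
\end{proof}

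\section{Application to $\tau$-measurable operators}

Suppose that $\M$ carries a faithful normal semifinite trace $\tau$, and let
$S(\M,\tau)\subset LS(\M)$ be the $*$-algebra of $\tau$-measurable operators. Let
$U(\varepsilon,\gamma)$ consist of all $x\in S(\M,\tau)$ such that $xq^\bot\in\M$
and $\|xq^\bot\|_\M\leq\varepsilon$ for some projection $q$ with
$\tau(q)\leq\gamma$. These sets form a base of neighborhoods of zero for a vector
topology on $S(\M,\tau)$, the measure topology $t_\tau$ \cite{Ne}. For
$\A=S(\M,\tau)$ the following theorem is due to Ber \cite{Ber}.

\begin{theorem}
Let $\M$ be properly infinite and let $\A$ be a subalgebra of $S(\M,\tau)$
containing $\M$. Then every derivation $\delta:\A\to S(\M,\tau)$ is
$t_\tau$-continuous.
\end{theorem}

\begin{proof}
Call a projection $q$ small if $\tau(q)\leq\gamma$. This property does not depend
on $\varepsilon$, and it passes to every $e\preceq q$. Nothing else about small
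projections was used above. Hence the proofs of Lemmas \ref{small} and \ref{norm}
and of Theorem \ref{main} apply word for word, with $S(\M,\tau)$ and
$U(\varepsilon,\gamma)$ in place of $LS(\M)$ and $V(B,\varepsilon,\gamma)$.
\end{proof}

\end{document}
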